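\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Prob}{\mathcal{P}([0,\infty))}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\limf}{\liminf_{n\to\infty}}
\newcommand{\limp}{\limsup_{n\to\infty}}

\title{A short proof of the upscaling of dislocation walls\\ in finite domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Meurs, Muntean and Peletier identified the $\Gamma$-limit of the energy of many dislocation walls in a finite domain, in fifteen scaling regimes. Their proof rests on the half-line theory of Geers, Peerlings, Peletier and Scardia, and on several approximation arguments.

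We give a short proof that starts from the formula for the interaction potential and covers the half-line too. One explicit formula provides a recovery sequence for every measure of finite energy in every regime. One estimate on a sliding window provides the lower bound in all regimes with a local limit. We also correct two constants in the original statement.
\end{abstract}

\noindent\textbf{Keywords:} Dislocation pile-ups; Interacting particles; Discrete-to-continuum limit; $\Gamma$-convergence; Jensen's inequality; 49J45, 74Q05, 82B21

\section{Introduction}

A metal deforms plastically through the motion of line defects called \emph{dislocations}. An applied stress drives them against obstacles, such as grain boundaries, where they form \emph{pile-ups}. Since dislocations are far too numerous to follow one by one, engineering models describe a pile-up by a density. Roy \emph{et al.}~\cite{Roy} showed that this passage is delicate, because the stress depends on how the dislocations are arranged at the small scale.

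For dislocations arranged in periodic vertical \emph{walls}, the passage can be made rigorous. Geers \emph{et al.}~\cite{GPPS} did so on a half-line and found five limit energies, selected by the ratio of the horizontal to the vertical spacing. Van Meurs, Muntean and Peletier~\cite{MMP} added a second barrier, which splits each of the five regimes into three. Van Meurs~\cite{vM} later extended the three middle regimes to two species of walls and to non-convex potentials.

These proofs proceed largely regime by regime. The one in~\cite{MMP} imports the lower bounds and the basic recovery sequences from~\cite{GPPS}. It then reaches general measures through density results adapted to the regime and to the barrier. The question we address is:

\begin{center}
\emph{Can the full theorem of \cite{MMP} be derived directly\\ from the monotonicity and convexity of the potential?}
\end{center}

We show that it can. Section~\ref{sec:setting} recalls the discrete energy, Section~\ref{sec:upscaling} states the theorem, and Section~\ref{sec:discussion} compares our proof with earlier work.

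\subsection{The microscopic energy}\label{sec:setting}

There are $n+1$ walls, at positions $0=x_0\le x_1\le\dots\le x_n$. They repel each other through the potential
\[
 V(r):=r\coth r-\log(2\sinh r)\quad(r>0),\qquad V(0):=\infty .
\]
A constant load pushes them towards the pinned wall $x_0$, and a barrier confines them on the right. We identify a configuration with its empirical measure $\mu_n=\frac1n\sum_{i=1}^n\delta_{x_i}$.

We use the dimensionless energies for which the theorem is proved in~\cite{MMP}; see Section~2.1.4 there. They depend on two positive sequences. The first is the aspect ratio $\alpha_n$ (written $\alpha_n^{(q)}$ in~\cite{MMP}), whose regimes $p=1,\dots,5$ are listed in Table~\ref{tab:I}. The second is the ratio $\gamma_n$ of the length of the domain to the length of an unconfined pile-up, whose regimes $q=1,2,3$ are listed in Table~\ref{tab:FL}. We include the half-line in the case $q=1$ by allowing $\gamma_n=\infty$.

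Let $\chi_{\{A\}}$ be $0$ if $A$ holds and $\infty$ if not. The energy is
\begin{equation}\label{eq:En}
 E_n(\mu_n):=I_n(\mu_n)+\kappa_n\int x\,d\mu_n+\chi_{\{x_n\le b_n\}},
\end{equation}
and $E_n:=\infty$ at all other probability measures on $[0,\infty)$. The interaction part is
\[
 I_n(\mu_n):=
 \begin{cases}
 \displaystyle\frac1{n^2}\sum_{0\le i<j\le n}\Big(V\big(n\alpha_n(x_j-x_i)\big)-\log\frac e{2n\alpha_n}\Big), & p=1,\\[3ex]
 \displaystyle\frac{\lambda_n}{n}\sum_{0\le i<j\le n}V\big(n\alpha_n(x_j-x_i)\big), & p\ge2,
 \end{cases}
\]
where $\lambda_n:=\alpha_n$ for $p=2,3,4$ and $\lambda_n:=e^{2(\alpha_n-1)}/\alpha_n$ for $p=5$. If $q=1$, then $b_n:=\gamma_n$ and $\kappa_n:=1$. If $q=2,3$, then
\[
 b_n:=1,\qquad
 \kappa_n:=\begin{cases}
 \gamma_n, & p=1,\\
 \gamma_n^2, & p=2,3,4,\\
 \exp\big(2\alpha_n(1-1/\gamma_n)\big), & p=5.
 \end{cases}
\]

\subsection{Upscaling}\label{sec:upscaling}

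We equip the space $\Prob$ of probability measures with the narrow topology: $\mu_n\weakto\mu$ means that $\int\varphi\,d\mu_n\to\int\varphi\,d\mu$ for every bounded continuous $\varphi$. We write $\Leb$ for the Lebesgue measure and set
\[
 W(t):=\sum_{k=1}^\infty V(kt)\qquad(t>0).
\]

\begin{thm}[Compactness and $\Gamma$-convergence; {\cite[Theorem 1.1]{MMP}}]\label{thm:main}
Let $(\alpha_n)$ and $(\gamma_n)$ be in any of the regimes of Tables~\ref{tab:I} and~\ref{tab:FL}. If $(p,q)=(5,2)$, assume that $\kappa_n\to\beta<\infty$. Then every sequence $(\mu_n)$ with $\sup_nE_n(\mu_n)<\infty$ is relatively compact in $\Prob$, and $E_n$ $\Gamma$-converges to
\[
 E(\mu):=I(\mu)+\kappa\int x\,d\mu+B(\mu),
\]
with $I$, $\kappa$ and $B$ as in the tables. Here $E(\mu):=\infty$ if $\int x\,d\mu=\infty$.
\end{thm}

\begin{table}[ht]
\centering
\caption{The limiting interaction energy. For $p\ge3$, $I(\mu)=\infty$ unless $\mu=\rho\Leb$. The constant $c$ lies in $(0,\infty)$.}\label{tab:I}
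\medskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{clc}
\hline\hline
regime & $I(\mu)$ & $p$\\ \hline
$n\alpha_n\to0$ & $-\frac12\iint\log|x-y|\,d\mu(x)\,d\mu(y)$ & 1\\
$n\alpha_n\to c$ & $\frac c2\iint V(c|x-y|)\,d\mu(x)\,d\mu(y)$ & 2\\
$n\alpha_n\to\infty$, $\alpha_n\to0$ & $\big(\int_0^\infty V\big)\int\rho^2\,dx$ & 3\\
$\alpha_n\to c$ & $c\int W(c/\rho)\,d\mu$ & 4\\
$\alpha_n\to\infty$ & $\chi_{\{\rho\le1\text{ a.e.}\}}+2e^{-2}\,\mathbf 1_{\{q\ne1\}}$ & 5\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{The limiting load and barrier.}\label{tab:FL}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cllc}
\hline\hline
regime & $\kappa=\lim\kappa_n$ & $B(\mu)$ & $q$\\ \hline
$\gamma_n\to\infty$ & $1$ & $0$ & 1\\
$\gamma_n\to\gamma\in(0,\infty)$ & $\gamma$ ($p=1$),\ \ $\gamma^2$ ($p=2,3,4$),\ \ $\beta$ ($p=5$) & $\chi_{\{\supp\mu\subset[0,1]\}}$ & 2\\
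$\gamma_n\to0$ & $0$ & $\chi_{\{\supp\mu\subset[0,1]\}}$ & 3\\
\hline\hline
\end{tabular}
\end{table}

The case $\beta=\infty$ needs a different scaling and is a separate theorem in~\cite{MMP}. We prove it in Section~\ref{sec:further}.

\begin{rem}[Two constants]
Our statement differs from the 2013 arXiv version of~\cite{MMP} in two places.
\begin{enumerate}[(i)]
\item For $p=1$ we subtract one constant for each of the $n(n+1)/2$ pairs, whereas \cite{MMP} subtracts $\frac12\log\frac e{2n\alpha_n}$ in total. (Pairs are also counted exactly in~\cite{vM}.) The energy of~\cite{MMP} is therefore $E_n+d_n$, where $d_n:=\frac1{2n}\log\frac e{2n\alpha_n}$ is positive for large $n$. By Theorem~\ref{thm:main}, compactness always holds for $E_n+d_n$, and its $\Gamma$-limit is $E$ if and only if $d_n\to0$. So we obtain the printed statement whenever it is true. It fails for $\alpha_n=e^{-n}$, where the limit is $E+\frac12$.
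\item For $(p,q)=(5,2)$ the coefficient $\kappa$ is printed as $\beta/2$ in~\cite{MMP}. That number is the value of the whole force term at $\Leb|_{[0,1]}$, as the proof there also shows. The coefficient is $\beta$.
\end{enumerate}
\end{rem}

\subsection{Discussion}\label{sec:discussion}

Apart from the formula for $V$, the proof uses only textbook measure theory. No result of \cite{GPPS,MMP,vM} is assumed. The simplification has three sources.

\begin{itemize}
\item \emph{One recovery sequence.} With $\xi$ the quantile function of $\mu$, we take $x_i=\theta_n^{-2}\xi(\theta_ni/n)$. Here $\theta_n=1$ if $q=2,3$, and $\theta_n\to1$ slowly if $q=1$. This works for every $\mu$ of finite energy. Hence the special classes of measures in~\cite{MMP}, and the proofs that they are dense in energy, are not needed.
\item \emph{One lower bound for $p=3,4,5$.} We bound the energy inside a window by the number of walls it contains, and integrate over the position of the window. This yields the absolute continuity of $\mu$ and the integral functional together. Both bounds are expressed in terms of $\rho$, so the second formulation of the problem in $BV_{\mathrm{loc}}$, used in \cite{GPPS,MMP}, disappears.
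\item \emph{One application of Fatou's lemma for $p=1,2$.} When the load is shared out over the pairs of walls, every term of the energy is non-negative, even for the logarithm on the half-line.
\end{itemize}

The individual tools have precedents. Quantile points, their dilation for $p=5$, and the Riemann sum bounds for $W$ appear in \cite{GPPS,MMP}. So does Lemma~\ref{lem:jensen}(i) for nearest neighbours, and we obtain the constant $2e^{-2}$ from it as in~\cite{MMP}. Comparing the energy of quantile points with a double integral by monotonicity is a device from random matrix theory; see Ben Arous and Guionnet~\cite{BAG}.

Two later works are closest to ours. Van Meurs~\cite{vM} also argues directly with measures for $p=2,3,4$. His more general interactions require separate assumptions in each regime and, for $p=4$, a localisation to cell problems. For $p=1,5$ he refers to~\cite{MMP}. McSwiggen and Serfaty~\cite{MS} study hypersingular Riesz energies on the line, and convex short-range potentials in the scaling $p=4$. Their Proposition~3.2 applies Jensen's inequality scale by scale to obtain a recovery bound with no regularity assumption on the density. Lemma~\ref{lem:jensen}(ii) rests on the same principle, with quantile points in place of their averages of the quantile function. Our contribution is to arrange these tools into a direct proof for all regimes, with the pinned wall and the barrier included.

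Section~\ref{sec:prelim} collects the elementary estimates, Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:further} treats the case $\beta=\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We suppress the dependence of the positions $x_i$ on $n$. Constants $C$ do not depend on $n$. The \emph{quantile function} of $\mu\in\Prob$ is
\[
 \xi(s):=\min\{x\ge0\mid\mu([0,x])\ge s\},
\]
for $s\in[0,1)$, and also for $s=1$ if $\supp\mu$ is bounded. It is non-decreasing, and $\xi(0)=0$. We use the following standard facts \cite[Sections 14, 25 and 29]{Bil}.
\begin{itemize}
\item The image of $\Leb|_{(0,1)}$ under $\xi$ is $\mu$. If $\mu$ has no atoms, then $\mu\big((\xi(s),\xi(t))\big)=t-s$ for $s<t$.
\item If $\mu_n\weakto\mu$, then the quantile functions converge a.e., $\liminf\mu_n(J)\ge\mu(J)$ for open sets $J$, and $\liminf\int x\,d\mu_n\ge\int x\,d\mu$.
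\item A sequence with bounded first moments is tight, and hence relatively compact.
\end{itemize}

\subsection{Properties of the potential}

\begin{prop}\label{prop:V}
\leavevmode
\begin{enumerate}[(i)]
\item $V$ is positive, decreasing, convex and integrable on $(0,\infty)$. The function $g(r):=V(r)+\log r$ is increasing, and extends continuously to $0$ with $g(0)=\log(e/2)$.
\item $W$ is continuous and decreasing. For $t>0$ and $1\le M\le\infty$,
\begin{equation}\label{eq:riemann}
 \int_t^{Mt}V\le t\sum_{1\le k\le M}V(kt)\le\int_0^\infty V .
\end{equation}
\item If $p=5$ and $m_n\to m\in(0,\infty)$, then both $\lambda_nV(\alpha_nm_n)$ and $\lambda_nW(\alpha_nm_n)$ are of the form
\begin{equation}\label{eq:tail}
 \big(2me^{-2}+o(1)\big)\,e^{-2\alpha_n(m_n-1)} .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The derivative $V'(r)=-r/\sinh^2r$ is negative, increasing and larger than $-1/r$, and $g(r)=r\coth r-\log(2\sinh(r)/r)\to1-\log2$ as $r\to0$. The identity
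\[
 V(r)=\frac{2r}{e^{2r}-1}-\log(1-e^{-2r})
\]
shows that $V>0$, and that $V(r)=2re^{-2r}(1+o(1))$ as $r\to\infty$. This proves (i). It also proves (iii), since $W(r)-V(r)=O(re^{-4r})$. Finally, \eqref{eq:riemann} holds because $V$ is decreasing, and the series for $W$ converges uniformly on $[t,\infty)$ for each $t>0$.
\end{proof}

Convexity enters the proof only through the next lemma.

\begin{lem}[Two bounds for $k$-th neighbours]\label{lem:jensen}
Let $a>0$, let $0\le y_0\le\dots\le y_N$, let $1\le k\le N$, and set
\[
 S_k:=\sum_{i=0}^{N-k}V\big(a(y_{i+k}-y_i)\big).
\]
\begin{enumerate}[(i)]
\item If $y_N-y_0\le\delta$ and $m$ is a real number with $0<m\le N+1-k$, then $S_k\ge mV(ak\delta/m)$.
\item If $\mu=\rho\Leb$ gives the same mass $w>0$ to each interval $(y_{i-1},y_i)$, then
\[
 S_k\le\frac1w\int V\Big(\frac{akw}\rho\Big)\,d\mu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
There are $m':=N+1-k$ intervals $J_i:=(y_i,y_{i+k})$, and each point lies in at most $k$ of them.

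(i) We have $\sum_i|J_i|\le k\delta$. By Jensen's inequality and the monotonicity of $V$,
\[
 S_k\ge m'V(ak\delta/m')\ge mV(ak\delta/m).
\]

(ii) We have $\mu(J_i)=kw$ and $|J_i|\ge\int_{J_i}\rho^{-1}\,d\mu$. By monotonicity and Jensen's inequality,
\[
 V(a|J_i|)\le V\Big(\frac1{kw}\int_{J_i}\frac{akw}\rho\,d\mu\Big)\le\frac1{kw}\int_{J_i}V\Big(\frac{akw}\rho\Big)\,d\mu .
\]
Summing over $i$ gives the claim.
\end{proof}

\subsection{Properties of the interaction part}

\paragraph{The non-local cases $p=1,2$.}
Put $a_n:=n\alpha_n$. Then
\[
 I_n(\mu_n)=\frac1{n^2}\sum_{0\le i<j\le n}U_n(x_j-x_i),\qquad I(\mu)=\frac12\iint U(|x-y|)\,d\mu(x)\,d\mu(y),
\]
where $U_n(0)=U(0)=\infty$ and, for $t>0$,
\begin{align*}
 U_n(t)&=V(a_nt)-\log\tfrac e{2a_n}=-\log t+g(a_nt)-g(0), & U(t)&=-\log t &&(p=1),\\
 U_n(t)&=a_nV(a_nt)=a_n\big({-\log t}+g(a_nt)-\log a_n\big), & U(t)&=cV(ct) &&(p=2).
\end{align*}
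The kernels $U_n$ are decreasing, and $U_n(t_n)\to U(t)$ whenever $t_n\to t$ in $[0,\infty)$. Moreover,
\begin{equation}\label{eq:U}
 U_n\ge0\ \text{ on }[0,1],\qquad U_n(t)\ge-t/2,\qquad |U_n|\le C(1+|U|).
\end{equation}
Indeed, the lower bounds follow from $U_n(t)\ge-\log t$ for $p=1$, and from $U_n\ge0$ for $p=2$. For the upper bound, the formulas give $U_n(t)\le C(1-\log t)\le C'(1+U(t))$ on $(0,1]$, and $U_n(t)\le U_n(1)\le C$ for $t\ge1$.

\paragraph{The local cases $p=3,4,5$.}
Define the lower semicontinuous function $f:[0,\infty)\to[0,\infty]$ by $f(0):=0$ and
\[
 f(r):=r^2\int_0^\infty V\quad(p=3),\qquad f(r):=crW(c/r)\quad(p=4),\qquad f(r):=\chi_{\{r\le1\}}\quad(p=5).
\]
Then $I(\rho\Leb)=\int f(\rho)\,dx$, apart from the constant $2e^{-2}$ in Table~\ref{tab:I}. For all $r,\eps>0$,
\begin{gather}
 r^2\le r+Cf(r),\label{eq:growth}\\
 \limf\ \lambda_nr\sum_{1\le k\le\eps n}V(k\alpha_n/r)\ge f(r).\label{eq:f}
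\end{gather}
Inequality \eqref{eq:growth} is immediate unless $p=4$ and $r>1$, and then \eqref{eq:riemann} gives $f(r)\ge r^2\int_c^\infty V$. For $p=3$, the expression in \eqref{eq:f} is at least $r^2\int_{\alpha_n/r}^{\eps n\alpha_n/r}V$ by \eqref{eq:riemann}, and this tends to $f(r)$. For $p=4$, \eqref{eq:f} is Fatou's lemma for series. For $p=5$ only $r>1$ matters, and then the term $k=1$ tends to $\infty$ by \eqref{eq:tail}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with compactness. If $q=2,3$, measures of finite energy are supported in $[0,1]$. If $q=1$, then $I_n(\mu_n)\ge-\frac12\int x\,d\mu_n$, by \eqref{eq:U} for $p=1$ and by $V\ge0$ otherwise. Thus $E_n(\mu_n)\ge\frac12\int x\,d\mu_n$. In both cases, a bound on the energies gives a bound on the first moments, and compactness follows.

For $\Gamma$-convergence we have to show, for each $\mu\in\Prob$, that
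\begin{subequations}
\begin{align}
 \limf E_n(\mu_n)&\ge E(\mu)\quad\text{for every sequence }\mu_n\weakto\mu,\label{eq:liminf}\\
 \limp E_n(\mu_n)&\le E(\mu)\quad\text{for some sequence }\mu_n\weakto\mu.\label{eq:limsup}
\end{align}
\end{subequations}
Throughout, $\xi$ is the quantile function of $\mu$.

\subsection{The liminf inequality \eqref{eq:liminf}}

We may assume that the liminf is finite and, after passing to a subsequence, that it is a limit of finite energies. Then the $\mu_n$ are empirical measures with bounded first moments, and they are supported in $[0,1]$ if $q=2,3$. Hence
\begin{equation}\label{eq:FL}
 B(\mu)=0,\qquad\int x\,d\mu<\infty,\qquad\limf\kappa_n\int x\,d\mu_n\ge\kappa\int x\,d\mu .
\end{equation}

\paragraph{Cases $p=1,2$.}
Let $H_n(x,y):=U_n(|x-y|)+\kappa_n(x+y)$. Each wall belongs to exactly $n$ pairs, so
\[
 E_n(\mu_n)=\frac1{n^2}\sum_{0\le i<j\le n}H_n(x_i,x_j).
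\]
All terms are non-negative by \eqref{eq:U}, because $\kappa_n=1$ or all walls lie in $[0,1]$. The quantile function of $\mu_n$ is $\xi_n(s)=x_{\lceil ns\rceil}$. Dropping the terms with $i=0$, we get
\[
 E_n(\mu_n)\ge\int_0^1\!\!\int_0^1\mathbf 1_{\{\lceil ns\rceil<\lceil nt\rceil\}}\,H_n\big(\xi_n(s),\xi_n(t)\big)\,ds\,dt .
\]
Since $\xi_n\to\xi$ a.e., Fatou's lemma gives
\[
 \limf E_n(\mu_n)\ge\iint_{0<s<t<1}\Big(U\big(\xi(t)-\xi(s)\big)+\kappa\big(\xi(s)+\xi(t)\big)\Big)\,ds\,dt=E(\mu).
\]

\paragraph{Cases $p=3,4,5$.}
By \eqref{eq:FL}, it suffices to show that the finite number $A:=\liminf I_n(\mu_n)$ is at least $I(\mu)$. Fix $\delta>0$. For $y>0$, consider the window $J_y:=(y-\delta,y)$ and the mean density $\rho_\delta(y):=\mu(J_y)/\delta$. Let $e_n(y)$ be the part of $I_n(\mu_n)$ that comes from pairs with both walls in $J_y$. A given pair is counted only for $y$ in an interval of length at most $\delta$, so
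\begin{equation}\label{eq:slide}
 \int_0^\infty e_n(y)\,dy\le\delta\,I_n(\mu_n).
\end{equation}

Fix $y$ and $0<r<\rho_\delta(y)$. As $J_y$ is open, there is $\eps>0$ such that $J_y$ contains at least $nr\delta+\eps n$ walls for all large $n$. We apply Lemma~\ref{lem:jensen}(i) to these walls, with $a=n\alpha_n$, $m=nr\delta$ and each $k\le\eps n$. This gives
\[
 e_n(y)\ge\delta\,\lambda_nr\sum_{1\le k\le\eps n}V(k\alpha_n/r).
\]
Using \eqref{eq:f} and letting $r\uparrow\rho_\delta(y)$, we find $\liminf e_n(y)\ge\delta f(\rho_\delta(y))$. This also holds if $\rho_\delta(y)=0$. By \eqref{eq:slide} and Fatou's lemma,
\[
 \int_0^\infty f(\rho_\delta)\,dy\le A\qquad\text{for every }\delta>0 .
\]

Now let $\delta\to0$. The measure $\rho_\delta\Leb$ is the convolution of $\mu$ with the uniform probability measure on $(0,\delta)$, so it has mass one and converges narrowly to $\mu$. By \eqref{eq:growth}, $\int\rho_\delta^2\le1+CA$. Weak compactness in $L^2$ shows that $\mu=\rho\Leb$ for some $\rho$. Then $\rho_\delta\to\rho$ a.e.\ by Lebesgue's differentiation theorem. Fatou's lemma and the lower semicontinuity of $f$ yield
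\begin{equation}\label{eq:local}
 \int_0^\infty f(\rho)\,dy\le A .
\end{equation}

This is the required bound, except when $p=5$ and $q=2,3$. In that case \eqref{eq:local} says that $\rho\le1$, so $I(\mu)=2e^{-2}$. Lemma~\ref{lem:jensen}(i) for all $n+1$ walls, with $k=\delta=1$ and $m=n$, gives $I_n(\mu_n)\ge\lambda_nV(\alpha_n)$. The right-hand side tends to $2e^{-2}$ by \eqref{eq:tail}.

\subsection{The limsup inequality \eqref{eq:limsup}}

We may assume that $E(\mu)<\infty$. In all regimes we take
\begin{equation}\label{eq:recovery}
 y_i:=\xi(\theta_ni/n),\qquad x_i:=\theta_n^{-2}y_i\qquad(i=0,\dots,n).
\end{equation}
If $q=2,3$, we set $\theta_n:=1$. If $q=1$, we let $\theta_n$ be the largest $\theta\in\{\frac12,\frac23,\frac34,\dots\}$ such that
\begin{equation}\label{eq:theta}
 \theta\le\frac n{n+1},\qquad\xi(\theta)\le\theta^2\gamma_n,\qquad\text{and, if }p=5,\quad1-\theta\ge\alpha_n^{-1/2}.
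\end{equation}
Each fixed $\theta$ satisfies \eqref{eq:theta} for all large $n$. So $\theta_n$ is defined for large $n$, and $\theta_n\to1$.

By construction, $x_0=0$ and $x_n\le b_n$. We have $x_{\lceil ns\rceil}\to\xi(s)$ at each continuity point $s\in(0,1)$ of $\xi$, so $\mu_n\weakto\mu$ by bounded convergence. If $q=2,3$, all measures are supported in $[0,1]$, and thus the force term converges. If $q=1$, the monotonicity of $\xi$ and the first condition in \eqref{eq:theta} give
\[
 \int x\,d\mu_n\le\theta_n^{-3}\sum_{i=1}^n\int_{\theta_ni/n}^{\theta_n(i+1)/n}\xi(s)\,ds\le\theta_n^{-3}\int x\,d\mu .
\]
It remains to prove that $\limsup I_n(\mu_n)\le I(\mu)$.

\paragraph{Cases $p=1,2$.}
Let $Q_i:=(\theta_n(i-1)/n,\,\theta_ni/n]$. For $1\le i\le j\le n$ and $(s,t)\in Q_i\times Q_j$,
\[
 |\xi(t)-\xi(s)|\le y_j-y_{i-1}\le x_j-x_{i-1}.
\]
The indices $(i-1,j)$ run over all pairs of walls, and $U_n$ is decreasing. Therefore
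\[
 I_n(\mu_n)\le\theta_n^{-2}\iint_{D_n}U_n\big(|\xi(t)-\xi(s)|\big)\,ds\,dt,\qquad D_n:=\bigcup_{1\le i\le j\le n}Q_i\times Q_j .
\]
The indicator of $D_n$ converges a.e.\ to that of $\{0<s<t<1\}$. The function $U(|\xi(t)-\xi(s)|)$ is integrable, because $I(\mu)<\infty$, $\int x\,d\mu<\infty$ and $U(t)\ge-t/2$. By \eqref{eq:U} and dominated convergence, the right-hand side tends to $I(\mu)$.

\paragraph{Cases $p=3,4,5$.}
Here $\mu=\rho\Leb$. We apply Lemma~\ref{lem:jensen}(ii) to $y_0,\dots,y_n$, with $w=\theta_n/n$ and $a=n\alpha_n/\theta_n^2$, and sum over $k$:
\begin{equation}\label{eq:upper}
 I_n(\mu_n)\le\int_{\{\rho>0\}}\frac{\lambda_n\rho}{\theta_n}\,W\Big(\frac{\alpha_n}{\theta_n\rho}\Big)\,dx .
\end{equation}

If $p=3,4$, then $\lambda_n=\alpha_n$, and by \eqref{eq:riemann} the integrand is at most $\rho^2\int_0^\infty V$. For $p=3$ this already says that $I_n(\mu_n)\le I(\mu)$. For $p=4$ the integrand converges pointwise to $f(\rho)$, and $\rho\in L^2$ by \eqref{eq:growth}. Dominated convergence gives the claim.

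If $p=5$, then $\rho\le1$, and \eqref{eq:upper} and \eqref{eq:tail} give
\[
 I_n(\mu_n)\le\frac{\lambda_n}{\theta_n}W\Big(\frac{\alpha_n}{\theta_n}\Big)=\big(2e^{-2}+o(1)\big)\,e^{-2\alpha_n(1/\theta_n-1)} .
\]
For $q=2,3$ the limit is $2e^{-2}$, since $\theta_n=1$. For $q=1$ it is $0$, by the last condition in \eqref{eq:theta}. In both cases it equals $I(\mu)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Further results: the case $p=5$, $q=2$ and $\beta=\infty$}\label{sec:further}

In this case the load dominates the barrier, and \cite{MMP} uses the scaling of the case $q=1$. Put $\hat\alpha_n:=\alpha_n/\gamma_n$, so that $\hat\alpha_n\to\infty$. The condition $\beta=\infty$ becomes
\begin{equation}\label{eq:beta}
 \hat\alpha_n(\gamma_n-1)\to\infty,
\end{equation}
which implies $\gamma\ge1$. Define $\hat\lambda_n$, $\hat I_n$ and $\hat E_n$ as in Section~\ref{sec:setting} for $p=5$, with $\hat\alpha_n$ in place of $\alpha_n$, and with $\kappa_n=1$ and $b_n=\gamma_n$.

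\begin{thm}[The remaining case; {\cite[Theorem 4.1]{MMP}}]
Every sequence $(\mu_n)$ with $\sup_n\hat E_n(\mu_n)<\infty$ is relatively compact, and $\hat E_n$ $\Gamma$-converges to
\[
 \hat E(\mu):=\int x\,d\mu+\chi_{\{\mu\le\Leb|_{[0,\gamma]}\}} .
\]
\end{thm}

\begin{proof}
Measures of finite energy are supported in $[0,\gamma_n]$. This gives compactness, and shows that their limits are supported in $[0,\gamma]$. The derivation of \eqref{eq:local} did not use the barrier, so limits of sequences with bounded energy have a density $\rho\le1$. Since $\hat I_n\ge0$ and the first moment is lower semicontinuous, the liminf inequality follows.

For the limsup inequality, let $\mu\le\Leb|_{[0,\gamma]}$. Then $\xi(1)\le\gamma$, and $\xi(t)-\xi(s)\ge t-s$ for $s<t$. For large $n$, set
\[
 \eps_n:=\big(\hat\alpha_n^{-1}+|\gamma_n-\gamma|\big)^{1/2},\qquad
 x_i:=\gamma_n\Big((1-\eps_n)\frac{\xi(i/n)}\gamma+\eps_n\frac in\Big).
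\]
Then $x_0=0$, $x_n\le\gamma_n$, $\mu_n\weakto\mu$, and the first moments converge. Moreover,
\[
 x_{i+k}-x_i\ge m_n\frac kn,\qquad\text{where }m_n:=\frac{\gamma_n}\gamma\big(1+(\gamma-1)\eps_n\big)\to1 .
\]
Hence $\hat I_n(\mu_n)\le\hat\lambda_nW(\hat\alpha_nm_n)$. By \eqref{eq:tail}, this tends to $0$ provided that $\hat\alpha_n(m_n-1)\to\infty$. If $\gamma=1$, that is \eqref{eq:beta}. If $\gamma>1$, it follows from $m_n-1=(\gamma-1)\eps_n+O(\eps_n^2)$ and $\hat\alpha_n\eps_n\ge\hat\alpha_n^{1/2}$.
\end{proof}

\end{document}
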